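\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{openproblem}[theorem]{OPEN PROBLEM}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\vol}{\operatorname{vol}}

\title{Density of Hedlund Metrics and Nilpotent Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finitely generated nilpotent group, Ammann constructed a Riemannian
manifold with this fundamental group whose minimal geodesics have finitely many
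directions. We show that this scarcity is typical in the $C^1$ topology. On every
closed manifold of dimension at least three with virtually nilpotent fundamental
group, a $C^2$-open and $C^1$-dense set of metrics have only finitely many
recurrent minimal geodesics, all closed and hyperbolic. For arbitrary fundamental
group, the unit ball of the stable norm is a polytope for a $C^0$-open and
$C^1$-dense set of metrics. Both density statements fail in the $C^2$ topology
whenever $b_1\ge2$.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): Primary 53C22,
Secondary 37J51, 20F18}

\section{Introduction}

\begin{definition}
A unit speed geodesic $c\colon\R\to M$ of a Riemannian manifold is \emph{minimal}
if its lifts to the universal covering realize the distance between any two of
their points. It is \emph{recurrent} if $\dot c(t_k)\to\dot c(0)$ for some
sequence $t_k\to\infty$.
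\end{definition}

Let $M$ be closed and connected. We count geodesics up to reparametrization.
Bangert \cite{bangert} proved that every metric on $M$ has minimal geodesics in at
least $b_1(M)$ homological directions. On the $2$-torus all directions occur. On
the $3$-torus, however, Hedlund \cite{hedlund} found a metric for which every
minimal geodesic is asymptotic, in each sense, to one of three closed ones.

Ammann \cite[Theorem 5.1]{ammann} extended this example to all finitely generated
nilpotent groups. His manifolds are covered by $G\times\tilde S$, with $G$ a
nilpotent Lie group and $\tilde S$ compact, and $[G,G]$ acts isometrically. Up to
this action the minimal geodesics are $b_1$ periodic ones and connections between
them. The symmetry produces continuous families of minimal geodesics unless $G$ is
abelian. The problem of treating arbitrary manifolds, and of removing these
families, is raised in \cite[Section 6]{ammann}. Ammann and L\"oh \cite{al}
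conjecture that Hedlund type metrics exist for virtually nilpotent fundamental
groups. On the homological side, Babenko and Balacheff \cite{bb} and Jotz
\cite{jotz} realized every symmetric polytope with rational vertex directions as
the unit ball of a stable norm, in every conformal class in dimension at least
three.

All these metrics are made by shrinking lengths drastically along a few closed
curves. In this paper we show that a $C^1$-small change of an \emph{arbitrary}
metric suffices (Theorem \ref{main}):
\begin{quote}
Let $\dim M\ge3$ and let $\pi_1(M)$ be virtually nilpotent. Then there is a
$C^2$-open set of metrics, $C^1$-dense in every conformal class, each of which has
only finitely many recurrent minimal geodesics. These are closed and hyperbolic.
\end{quote}
The finiteness of the set of their directions even persists under $C^0$-small
perturbations. If the nilpotency class is at most two, all other minimal geodesics
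are homoclinic or heteroclinic connections. For any class, Ammann's description of
all minimal geodesics holds, with finitely many periodic ones, for a dense set of
the metrics with his symmetry (Corollary \ref{symm}). In class at least three and
without symmetry we obtain less about the non-recurrent minimal geodesics: they
spend asymptotically all their time near the closed ones.

The number of closed minimal geodesics cannot be kept equal to $b_1$ in a density
theorem, because the stable norm depends continuously on the metric. The
$2$-torus shows that the assumption on the dimension is needed. Finally, $C^1$
cannot be replaced by $C^2$ on any manifold with $b_1\ge2$ (Theorem \ref{sharp}).

The result is related to Ma\~n\'e's conjecture. Figalli and Rifford \cite{fr}
showed that a $C^1$-small potential makes the Aubry set of \emph{one} given
cohomology class a periodic orbit or an equilibrium. Here all classes must be
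treated by a single perturbation. The obstacle is lack of room. A $C^1$-small
groove must be much wider than it is deep, while the closed curves needed to
approximate the stable norm may be long and numerous. We therefore first dig short
grooves along randomly placed geodesic segments, which force all minimal geodesics
through a finite set of points (Section \ref{secneedles}). After this only
finitely many closed geodesics matter, and they can be pulled apart on a much
smaller scale (Section \ref{secmain}). Sections \ref{secrec} and \ref{sechedlund}
provide the passage from homology to the fundamental group.

\section{Recurrent minimal geodesics}\label{secrec}

We write $L$ for length. For a continuous Riemannian metric on $M$, the
\emph{stable norm} on $H_1(M;\R)$ is the norm whose unit ball is the closed convex
hull of the classes $[\ga]/L(\ga)$ of closed curves $\ga$. We abbreviate
$\|[\ga]\|$ to $\|\ga\|$. Two arcs with the same endpoints are \emph{homologous}
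if the loop they form vanishes in $H_1(M;\Z)$. We will use Burago's theorem
\cite{burago}, see also \cite{al}: there is a constant $C$ such that every arc
$\sigma$ is homologous to an arc of length at most $\|\bar\sigma\|+C$, where
$\bar\sigma$ is $\sigma$ closed up by a shortest path.

The next theorem is a counterpart of \cite[Theorem 2.1]{ammann}, with recurrence
in place of symmetry. As there, the point is the distortion of commutators.

\begin{theorem}\label{recurrent}
Let $\Ga=\pi_1(M)$ be nilpotent and let $c$ be a recurrent minimal geodesic. Then
no arc of $c$ is homologous to a shorter arc.
\end{theorem}

\begin{proof}
Let $\Ga^1=\Ga$ and $\Ga^{k+1}=[\Ga,\Ga^k]$. Say that an arc is
\emph{$k$-shortened} by a shorter arc with the same endpoints if the loop they form
lies in $\Ga^k$. For large $k$ no arc of $c$ can be $k$-shortened. So it suffices
to show, for $k\ge2$, that if some arc can be $k$-shortened, then some arc can be
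$(k+1)$-shortened.

Let $2\delta$ be the gain in length and $z\in\Ga^k/\Ga^{k+1}$ the class of the
loop. It depends only on the free homotopy class. By recurrence, infinitely many
disjoint arcs of $c$ can be shortened by $\delta$, all with the same class $z$.
Shortening $m^2$ of them inside a long arc gains $m^2\delta$ and produces the
class $z^{m^2}$. Write $z=\prod_j[x_j,y_j]$ with $x_j\in\Ga$, $y_j\in\Ga^{k-1}$.
Then $z^{m^2}=\prod_j[x_j^m,y_j^m]$ modulo $\Ga^{k+1}$. So this class can be
cancelled by appending a loop of length $O(m)$, and for large $m$ we still gain.
\end{proof}

\section{Hedlund metrics}\label{sechedlund}

Fix a finite normal covering $M'\to M$. In this section and the next two, the
stable norm is that of $M'$. Metrics, functions and subsets of $M$ are pulled back
to $M'$ without change of notation. A \emph{system of tubes} is a closed tubular
neighborhood of a finite disjoint union of smooth simple closed curves in $M$.

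\begin{definition}\label{hedldef}
A continuous metric is \emph{confined} to a system of tubes $U$ if there is a
$\kappa>0$ with
\begin{equation}\label{H}
L(\ga)\ge\|\ga\|+\kappa L(\ga\setminus U)
\quad\text{for all closed curves $\ga$ in $M'$.}
\end{equation}
A smooth metric is a \emph{Hedlund metric} if it is confined to some $U$, and the
minimal geodesics contained in some compact neighborhood $U^+$ of $U$ are finitely
many disjoint simple hyperbolic closed geodesics, all in the interior of $U$.
\end{definition}

\begin{proposition}\label{conseq}
Let $g$ be a smooth metric confined to $U$.
\begin{enumerate}
\item[\rm(a)] The unit ball of the stable norm is a polytope.
\item[\rm(b)] If $\pi_1(M')$ is nilpotent, every recurrent minimal geodesic lies
in $U$.
\item[\rm(c)] If $\pi_1(M')$ is nilpotent of class at most two and $g$ is a
Hedlund metric, then every minimal geodesic is exponentially asymptotic, in each
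sense, to a closed minimal geodesic.
\end{enumerate}
\end{proposition}

Part (c) is related to results on word metrics in \cite{stoll} and \cite{bt}. The
device of conjugating a long power by a short word also appears in \cite{bt}.

\begin{proof}
(a) An extreme point $h$ of the unit ball $B$ is a limit of classes
$[\ga_k]/L(\ga_k)$, where we may assume $L(\ga_k)\to\infty$. By \eqref{H},
$L(\ga_k\setminus U)=o(L(\ga_k))$. Enlarge the tubes slightly, and consider the
maximal arcs of $\ga_k$ in the larger tubes which meet $U$. There are
$o(L(\ga_k))$ of them, and each can be closed up in its tube at bounded cost. So
$h$ lies in the convex hull of the finitely many segments $B\cap\R a$, where $a$
is the class of the core of a tube in $M'$.

(b) By \eqref{H} and Burago's theorem, every arc $\sigma$ in $M'$ is homologous to
an arc of length at most
\begin{equation}\label{shorten}
L(\sigma)-\kappa L(\sigma\setminus U)+C .
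\end{equation}
Recurrence passes to lifts in finite coverings. By Theorem \ref{recurrent}, a
recurrent minimal geodesic thus spends at most the time $C/\kappa$ in the open set
$M\setminus U$. Being recurrent, it never enters this set.

(c) Take $U$ and $U^+$ as in Definition \ref{hedldef}. Let $\ga$ be a minimal
geodesic in $M'$ and put $m(T)=L(\ga|_{[0,T]}\setminus U)$. If $m(T)$ is bounded,
the $\omega$-limit set of $\ga$ consists of minimal geodesics in $U$. It is then a
single hyperbolic closed orbit, and the stable manifold theorem gives the claim.
So suppose that $m=m(T)\to\infty$.

Let $c_j$ be those oriented closed minimal geodesics in $U$ which belong to the
$\omega$-limit set of $\ga$, and let $a_j\in\Ga=\pi_1(M')$ represent them. Let $Z$
be the central subgroup generated by the $[x,a_j]$, with $x$ in a finite generating
set of $\Ga$. Arbitrarily late, $\ga$ follows $c_j$ for any given number $k$ of
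periods. Conjugating this portion by $x^{\pm1}$ costs a bounded length and changes
the homotopy class by $[x,a_j]^{\pm k}$. Thus any element of $Z$ can be inserted
after time $T$ at a cost of at most some constant $C_0$. Since $\ga$ is minimal,
\begin{equation}\label{modZ}
\text{an arc that differs from $\ga|_{[0,T]}$ by an element of $Z$ has length at
least $T-C_0$.}
\end{equation}

A \emph{run} is a maximal arc of $\ga|_{[0,T]}$ in $U^+$ which meets $U$. For large
$T$ there are at most $Cm$ runs. Fix points $p_j$ on $c_j$ and a small $\beta>0$.
By compactness, a run is $\beta$-close in $SM'$ to one of the $c_j$, except within
a distance $C_\beta$ of its ends. From each long run remove a middle arc that
starts and ends $\beta$-close to $p_j$, so that a length at most $C_\beta$ remains
(we allow $C_\beta$ to increase), and bridge the gap through $p_j$. The resulting
arc $\ga_0$ satisfies $L(\ga_0)\le C_\beta m$ and $L(\ga_0\setminus U)\ge m$. A
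removed arc, closed up at $p_j$, is homotopic to an iterate of $c_j$, and this
iterate is not longer since $c_j$ is minimal. Modulo $Z$ the $a_j$ are central. So
we can collect the iterates and append them to $\ga_0$. This gives an arc as in
\eqref{modZ} of length at most $T+C\beta m+C$, with $C$ independent of $\beta$.

Now divide $\ga_0$ into $\lceil\sqrt m\rceil$ arcs of equal length and replace each
according to \eqref{shorten}. Each replacement changes the homotopy class by an
element of word length at most $C_\beta m$ in the abelian group $[\Ga,\Ga]$. The
product of these elements has word length at most $C_\beta m^{3/2}$ in
$[\Ga,\Ga]$, and can be cancelled by a loop of length at most $C_\beta m^{3/4}$.
The total length is now at most $T-(\kappa-C\beta)m+C_\beta m^{3/4}$. For small
$\beta$ and large $T$ this contradicts \eqref{modZ}.
\end{proof}

\begin{proposition}\label{stable}
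Let $U$ be a system of tubes with core $Y$, and let $\varphi\ge0$ be a continuous
function which is positive off $Y$. Suppose that a continuous metric $g_*$
satisfies $L(\ga)\ge\|\ga\|+\int_\ga\varphi$ for all closed curves in $M'$. Then
every metric sufficiently $C^0$-close to $g_*$ is confined to $U$.
\end{proposition}

\begin{proof}
Let $L'$ and $\|\cdot\|'$ belong to a metric which is $(1+\theta)$-bi-Lipschitz to
$g_*$, with $\theta\le1$. In each tube of $M'$ choose a small closed ball centered
on $Y$, of intrinsic diameter at most $\beta$. Let $\ga$ be a closed curve not
contained in $U$, and let $k$ be the number of its maximal arcs in $U$ that meet a
ball. In each of them replace the part between the first and the last visit to the
ball by a path of length at most $\beta$ in the ball. Call the result $\ga_0$. The
discarded parts close up along the same paths, and so
\[
L'(\ga)-\|\ga\|'\ge L'(\ga_0)-\|\ga_0\|'-4\beta k .
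\]
Put $Q=\int_{\ga_0}\varphi$. Then $Q\ge ck$ and $Q\ge cL(\ga\setminus U)$, with
$c>0$ independent of small $\beta$. The part of $Y$ outside the open balls is a
disjoint union of arcs. So a basis of $H^1(M';\R)$ can be represented by closed
forms vanishing near this part. Since $\ga_0$ has length at most $\beta k$ in the
balls, integrating these forms gives $\|\ga_0\|\le C_\beta Q$. Hence
\[
L'(\ga)-\|\ga\|'\ge\frac{\|\ga_0\|+Q}{1+\theta}-(1+\theta)\|\ga_0\|-4\beta k
\ge\Big(\frac12-2\theta C_\beta-\frac{4\beta}c\Big)Q .
\]
Choose first $\beta$ and then $\theta$ small.
\end{proof}

\section{Needles}\label{secneedles}

Let $g$ be a smooth metric on $M$ and $n=\dim M\ge3$. After rescaling we assume that
the injectivity radius exceeds $100$. Lengths, distances and curvatures refer to
$g$ unless stated otherwise. Put $\alpha=9/10$. The aim of this section is the
following theorem, which holds for any fundamental group.

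\begin{theorem}\label{sticky}
For every $\eta\in(0,1/10]$ there are a function $f\in C^{1,\alpha}(M)$ with
$-\eta\le f\le0$ and $|\nabla f|\le8\eta$, a finite set $P\subset M$ and a number
$T$ with the following property. Every arc of length $T$ which is shortest in its
homotopy class for $e^{2f}g$ meets $P$.
\end{theorem}

Let $\phi_t$ be the geodesic flow on $SM$, which carries the Sasaki metric. Let
$\MM\subset SM$ be the compact invariant set of vectors tangent to minimal
geodesics. For $A\subset SM$ let $m_x(A)$ be the normalized spherical measure of
$A\cap S_xM$. If $A$ is compact and $m_x(A)<\ep$ for all $x$, then by Fatou's lemma
the same holds for a neighborhood of $A$. Constants $C,c>0$ without a subscript
depend only on $g$ in this section.

We begin with a lemma in the spirit of the Rokhlin and marker lemmas of ergodic
theory. What we need is smallness in every fibre.

\begin{lemma}\label{marker}
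For every $\ep>0$ there is a compact set $\KK\subset\MM$ which meets every orbit in
$\MM$ and satisfies $m_x(\phi_{[-5,5]}\KK)<\ep$ for all $x\in M$.
\end{lemma}

\begin{proof}
Let $p$ be small and $T$ large; they are fixed below. The vectors in $\MM$ of period
at most $T$ form a compact set. It meets each fibre in a finite set, because there
are finitely many homotopy classes of loops of length at most $T$ at a point, and
distinct lifted minimal geodesics meet at most once. Choose an open neighborhood
$W$ of this set with $m_x(W)<\ep/2$ for all $x$. Choose a compact neighborhood
$\NN$ of $\MM\setminus W$ in $SM$ without vectors of period at most $T$.

For small $r$ take a maximal $r$-separated subset of $SM$, and select each of its
points independently with probability $pr$. Let $B(\varrho)$ be the union of the
open $\varrho$-balls about the selected points, and put
\begin{align*}
\KK&=\{v\in\MM:\ v\in\overline{B(2r)}\ \text{ or }\
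\phi_{[0,T]}v\cap B(2r)=\emptyset\},\\
A&=\{v\in\NN:\ \phi_{[-5,5]}v\cap B(3r)\ne\emptyset\ \text{ or }\
\phi_{[5,T-5]}v\cap B(3r/2)=\emptyset\}.
\end{align*}
The set $\KK$ is compact and meets every orbit in $\MM$. For small $r$, the set $A$
contains the $r^2$-neighborhood of $(\phi_{[-5,5]}\KK)\setminus W$. For $v\in\NN$
and small $r$, the first condition defining $A$ involves at most $C/r$ points of
the net, and the second at least $cT/r$. So
$\Pr(v\in A)\le Cp+e^{-cpT}$. We fix $p$ and $T$ such that this is at most
$\ep/16$.

The event $v\in A$ depends only on the net points within $3r$ of $\phi_{[-T,T]}v$.
The vectors that share such a point with $v$ lie within $C_Tr$ of the curve
$\phi_{[-2T,2T]}v$. As $n\ge3$, they have $m_x$-measure at most $C_Tr$. Write
$m_x(A)^k$ as an integral over $k$-tuples $(v_1,\dots,v_k)$. Each $v_j$ that
shares no point with its predecessors contributes a factor at most $\ep/16$ to the
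probability that all of them lie in $A$. For $k=\lfloor r^{-1/2}\rfloor$ we get
\[
\mathbb E\,[m_x(A)^k]\le(\ep/16+kC_Tr)^k\le(\ep/8)^k ,
\]
so $\Pr(m_x(A)\ge\ep/4)\le2^{-k}$. Hence for small $r$ there is a selection with
$m_x(A)<\ep/4$ for all $x$ in an $r^3$-dense subset of $M$. By parallel transport,
$m_x((\phi_{[-5,5]}\KK)\setminus W)<\ep/4$ for all $x\in M$.
\end{proof}

A \emph{needle} is a unit speed geodesic segment $\nu\colon[-2,2]\to M$. The
\emph{angle} between two curves at two given points means the distance of their
tangent lines in $SM/\{\pm1\}$. Given constants $\beta>0$ and $K\ge2$, we attach to
a small number $w>0$ the scales
\[
s=\beta\sqrt w,\qquad R=K^2w,\qquad \vt=\sqrt w\,(\log w)^2 .
\]

\begin{lemma}\label{needles}
Given $\beta$ and $K$, there is an open set $O\subset SM$ meeting every orbit in
$\MM$ such that for all small $w$ there are finitely many needles $\nu_i$ with the
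following properties.
\begin{enumerate}
\item[\rm(N1)] For each $v\in O$ there are $i$ and $|t|\le3$ with
$d(\dot\nu_i(0),\phi_tv)\le Cs$.
\item[\rm(N2)] At points of distance at most $\vt^2$, two different needles make an
angle at least $\vt$.
\item[\rm(N3)] Let $\ga$ be a unit speed curve of length $\sqrt w$ and curvature at
most $1$. The times at which $\ga$ is within $3R$ of a point of a needle, making an
angle at least $\vt/4$ with it, have measure at most $\sqrt w/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ep>0$ be small in terms of $\beta$ and $K$. Choose neighborhoods
$O\Subset O'$ of the set $\KK$ of Lemma \ref{marker} with
$m_x(\phi_{[-5,5]}O')<\ep$ for all $x$. The \emph{cell} of $v\in O$ is the image of
the $s$-ball about $v$ under $\phi_{[-1,1]}$. Its volume is comparable to
$s^{2n-2}$. Take a maximal family of disjoint cells $D_i$, with centers $v_i$. Then
(N1) holds for any choice of $\dot\nu_i(0)\in D_i$.

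Write $\nu_u$ for the geodesic with initial vector $u$. For $E\subset SM$ open and
$\varrho\le1$ we have
\begin{equation}\label{hit}
\vol\{u\in E:\ \nu_u([-3,3])\text{ meets }B(x,\varrho)\}
\le C\varrho^{n-1}\sup_y m_y(\phi_{[-4,4]}E).
\end{equation}
Indeed, such a geodesic spends at least the time $\varrho$ in $B(x,2\varrho)$, and
the flow preserves volume.

We choose the vectors $\dot\nu_i(0)$ one after another, uniformly at random among
those $u\in D_i$ that satisfy (N2) with the earlier needles. Let us estimate the
excluded part of $D_i$. If $\nu_j$ excludes anything, then $D_j$ lies within $C\vt$
of $\pm\phi_{[-7,7]}v_i$. This leaves at most $C(\vt/s)^{2n-2}$ indices $j$. If
$\nu_j$ excludes $u$, then $\nu_u([-3,3])$ passes within $C\vt^2$ of one of
$C/\vt$ equally spaced points of $\nu_j$. Since
$m_y(\phi_{[-4,4]}D_i)\le Cs^{n-1}$, estimate \eqref{hit} bounds the excluded
proportion by
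\[
C(\vt/s)^{2n-2}\,\vt^{-1}(\vt^2/s)^{n-1}=w^{(n-2)/2+o(1)} .
\]
This tends to zero. Hence, whatever the earlier choices, $\dot\nu_i(0)$ has density
at most $Cs^{2-2n}$ on $D_i$.

Fix a geodesic segment $\sigma$ of length $\sqrt w$. Let $X_i$ be the measure of
the times at which $\sigma$ is within $5R$ of a point of $\nu_i$ and makes an angle
at least $\vt/8$ with it. Then $X_i\le b:=CR/\vt$. The cells are disjoint and lie
in $\phi_{[-1,1]}O'$. So by \eqref{hit} the conditional expectations of the $X_i$
are bounded by non-random numbers $\mu_i$ with
\[
\sum\mu_i\le C\ep(R/s^2)^{n-1}\sqrt w .
\]
As $R/s^2=K^2/\beta^2$, we can fix $\ep$ such that this is at most $\sqrt w/1000$.
From $e^x\le1+2x$ on $[0,1]$ we get
$\mathbb E\exp(\sum X_i/b)\le\exp(2\sum\mu_i/b)$, and therefore
\[
\Pr\Big(\sum X_i>\sqrt w/100\Big)\le\exp\big(-c_K(\log w)^2\big).
\]
So with positive probability $\sum X_i\le\sqrt w/100$ holds for all the $w^{-O(1)}$
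segments whose initial vectors lie in a fixed $w^2$-net. Every curve as in (N3) is
$R$-close to one of them, with tangent lines $C\sqrt w$-close. This proves (N3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sticky}]
We will fix $\beta$ and an integer $K$, depending only on $\eta$ and $g$. Then we
take $O$ and the needles from Lemma \ref{needles}, with $w$ sufficiently small.

\emph{Step 1: the function.} Let $A_i$ be the set of $t\in[-1,1]$ for which
$\nu_i(t)$ has distance more than $3R$ from all other needles. By (N2) and (N3),
$A_i$ fills at least $99/100$ of every interval of length $\sqrt w$ in $[-1,1]$.
Choose a smooth $\chi_i\colon\R\to[0,1]$ which equals $1$ on $A_i$, is supported
within $w$ of $A_i$, and satisfies $|\chi_i'|\le2/w$. Near $\nu_i$ let $z$ be the
distance from $\nu_i$ and $t$ the parameter of the foot point. Put
\[
f_i=\eta w\,\chi_i(t)\,\Psi(z/w),\qquad
\Psi(u)=-\big(\max\{1-u^{1+\alpha},0\}\big)^2,\qquad f=\sum f_i .
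\]
The $f_i$ have disjoint supports, and $f=f_i$ within distance $2R$ of $\nu_i$. We
have $f\in C^{1,\alpha}$, $-\eta w\le f\le0$ and $|\nabla f|\le8\eta$. Shortest
curves for $e^{2f}g$, parametrized by $g$-arclength, are $C^2$ and satisfy
\begin{equation}\label{geod}
\nabla_{\dot\ga}\dot\ga=\nabla f-\langle\nabla f,\dot\ga\rangle\dot\ga .
\end{equation}
In particular their curvature is at most $1$.

\emph{Step 2: shortest curves profit from the needles.} As $\sup|f|\to0$, longer and
longer $e^{2f}g$-shortest curves subconverge to minimal geodesics of $g$, and these
meet $O$. Hence there is a $T$ such that for small $w$ every arc as in the theorem
has a subarc $\ga$ of the following kind. In the universal covering, the endpoints
of $\ga$ are joined by a $g$-geodesic of length $20$ whose tangent vector at the
midpoint projects into $O$. Note that $20\le L(\ga)\le21$.

By (N1) these endpoints are also joined by a broken geodesic which contains a lift
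of some $\nu_i([-1,1])$ and has length at most $20+Cs^2$. Fix $\beta$ such that
$Cs^2\le\eta w/4$. As $f\le0$ and $A_i$ has measure at least $1.9$, the
$e^{2f}g$-length of this curve is at most $20-\frac32\eta w$. That of $\ga$ is at
least $20+\int_\ga f$. Therefore $\int_\ga f\le-\frac32\eta w$, and the times with
$f(\ga)\le-\eta w/40$ have measure at least $0.97$. They fill at least $1/25$ of
some interval $I$ of length $\Lambda=K\sqrt w$.

Define $u_0\in(0,1)$ by $\Psi(u_0)=-1/40$. By (N3) there is a subset of $I$ of
measure at least $\Lambda/40$ on which $\ga$ lies in the support of some $f_i$, has
distance at most $u_0w$ from $\nu_i$, and makes an angle less than $\vt/4$ with it.
One such time forces $\ga$ to stay within $C\vt\Lambda=o(\vt^2)$ of $\nu_i$, at an
angle at most $\vt/3$, on all of $I$. By (N2), the index $i$ is thus the same for
all these times. Let $J\subset I$ be an interval of length at least $\Lambda/50$
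bounded by two of them.

\emph{Step 3: shortest curves stick to a needle.} We regard $z$, $f$ and
$\chi=\chi_i(t)$ as functions along $\ga|_J$. The distance from a geodesic
satisfies $\operatorname{Hess}z\ge-Cz\,g$ for small $z>0$. So $z''\ge-2$ where
$z>0$, and $z\le w+\Lambda^2/4\le R$ on $J$. Thus $f=f_i$ near $\ga(J)$. Since
$\nabla z\perp\nabla t$, equation \eqref{geod} gives
\[
(e^fz')'+Ce^fz\ \ge\ e^f\eta\chi\Psi'(z/w)\qquad\text{where }z>0 .
\]
Let $h$ solve $(e^fh')'+Ce^fh=0$ with $h=1$, $h'=0$ at an endpoint of $J$. Then
$h=1+o(1)$ on $J$. With $\zeta=z/h$ and the new time
$\theta=\int e^{-f}h^{-2}$ we obtain
\[
\zeta_{\theta\theta}\ge\tfrac12\eta\chi\Psi'(z/w)\ge0\qquad\text{where }\zeta>0.
\]
So $\zeta\ge0$ is convex, and $z\le\frac12(1+u_0)w$ on $J$. Consequently
$\zeta_{\theta\theta}\ge c\eta\chi\,(\zeta/w)^\alpha$ where $\zeta>0$.

Consider an interval on which $\zeta$ is monotone and $y\le\zeta\le2y$, and let
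$a=\int\chi\,d\theta$ over it. Integrating twice and using $\chi\le1$ gives
$y\ge c\eta(y/w)^\alpha a^2/2$. Summing over $y=2^{-j}w$, and using $\alpha<1$, we
find
\[
\int_{\{\zeta>0\}}\chi\,d\theta\le C\sqrt{w/\eta}.
\]
On the other hand, the foot parameter $t$ moves monotonically in $[-1-w,1+w]$ with
speed $1+o(1)$. The density of $A_i$ therefore gives
$\int_J\chi\,d\theta\ge K\sqrt w/100$ if $K$ is large. Fix $K$ as a sufficiently
large multiple of $\eta^{-1/2}$. Then the interval $\{\zeta=0\}$ has length at
least $2\sqrt w$, so $\ga$ meets
$P=\{\nu_i(k\sqrt w):\ i\text{ arbitrary},\ k\in\Z,\ |k|\sqrt w\le2\}$.
\end{proof}

\begin{corollary}\label{polytope}
For $g_0=e^{2f}g$ there are finitely many closed $g_0$-geodesics $\ga_j$ in $M'$
such that the unit ball of the stable norm $\|\cdot\|_0$ is the convex hull of the
classes $\pm[\ga_j]/L_0(\ga_j)$. Here $L_0$ denotes $g_0$-length.
\end{corollary}

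\begin{proof}
A long closed curve in $M'$ that is shortest in its homology class visits the finite
preimage of $P$ at bounded intervals. Cutting at repeated points, we split it into
closed curves of bounded length, without changing the total length. Only finitely
many nonzero classes in $H_1(M';\R)$ contain such curves. Let the $\ga_j$ be
shortest representatives of these classes.
\end{proof}

\section{Main construction}\label{secmain}

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension at least three with virtually
nilpotent fundamental group. There is a $C^2$-open set of smooth metrics on $M$
which is $C^1$-dense in every conformal class, and whose elements $g$ have the
following properties.
\begin{enumerate}
\item[\rm(1)] There are only finitely many recurrent minimal geodesics
$c_1,\dots,c_N$. They are closed, simple, pairwise disjoint and hyperbolic.
\item[\rm(2)] For every neighborhood of $\bigcup c_i$, the proportion of time that
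an arc of length $T$ of a minimal geodesic spends outside it tends to zero
uniformly as $T\to\infty$.
\item[\rm(3)] If $\pi_1(M)$ has a finite index subgroup of class at most two, every
minimal geodesic is exponentially asymptotic, in each sense, to one of the $c_i$.
\item[\rm(4)] There is a system of tubes that contains all recurrent minimal
geodesics of all smooth metrics $C^0$-close to $g$.
\end{enumerate}
Without any assumption on $\pi_1(M)$, the unit ball of the stable norm on
$H_1(M;\R)$ is a polytope for a $C^0$-open set of smooth metrics which is
$C^1$-dense in every conformal class.
\end{theorem}

We fix $g$, $\eta$, $f$, $g_0$ and the $\ga_j$ as in Section \ref{secneedles}. In
the next two statements constants may depend on all these data. If $b_1(M')=0$,
every metric is a Hedlund metric with $U=\emptyset$. So we assume $b_1(M')>0$.

The projections of the $\ga_j$ to $M$ form a unit speed map $\sigma\colon S\to M$,
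where $S$ is a finite union of circles. They may cross and overlap. We separate
them by almost as much as we move them. Fix a small $\tau_0>0$, and call two points
of $S$ \emph{remote} unless they lie on the same circle at distance less than
$\tau_0$.

\begin{lemma}\label{separate}
For small $\delta>0$ and $\rho=\delta^{6/5}$ there is a smooth embedding $S\to M$
which is $C\delta$-close to $\sigma$ in $C^2$ and maps remote points to points at
distance more than $10\rho$.
\end{lemma}

\begin{proof}
Choose $C^2$ vector fields $X_1,\dots,X_q$ along $\sigma$ such that for all remote
$p,p'$ the pairs $(X_j(p),X_j(p'))$ span $T_{\sigma(p)}M\oplus T_{\sigma(p')}M$.
Put $\sigma_a=\exp(\sum a_jX_j)$, with $a$ uniformly distributed in $[0,\delta]^q$.
It suffices to show that $\sigma_a$ has the separation property with probability
tending to one, since we can then smooth it.

By compactness we need only consider finitely many pairs of short arcs about remote
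points with the same image. In a suitable chart both arcs and their perturbations
are graphs over a common interval. Let $y_a(x)\in\R^{n-1}$ be the difference of the
two graphs. We must exclude that $|y_a(x)|\le C\rho$ for some $x$. We have
$\|y_a-y_0\|_{C^1}\le C\delta$, and $a\mapsto y_a(x)$ is a submersion. So for fixed
$x$ an inequality $|y_a(x)|\le C\rho$ has probability $O((\rho/\delta)^{n-1})$.
Moreover \eqref{geod} implies $|y_0''|\le C(|y_0|^\alpha+|y_0'|)$.

Divide the interval into windows of length about $\tau=\delta^{(1-\alpha)/2}$. In a
window let $J$ be the smallest interval containing all points with
$|y_0|\le C\delta$; only these points matter. Put $u=|J|\max_J|y_0'|$. Comparing
$y_0'$ with its mean value on $J$, we get
\[
u\le C\delta+|J|^2\max_J|y_0''|
\le C\delta+C\delta^{1-\alpha}(\delta+u)^\alpha+C\tau u .
\]
Hence $u\le C\delta$. So the values of $y_a$ on $J$ are determined up to $\rho$ by
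those at $C\delta/\rho$ equally spaced points. The probability of failure is at most
$C\tau^{-1}(\rho/\delta)^{n-2}\le C\delta^{1/5-1/20}$.
\end{proof}

Let $Y$ be the image of this embedding, $z$ the $g$-distance from $Y$, and
$\bar z=\min\{z,\rho\}$. The set $\{z\le2\rho\}$ is a system of tubes with a smooth
nearest point projection $\pi$ onto $Y$. If $H$ is the curvature vector of $Y$, then
at the point $\exp y$, with $y$ normal to $Y$, the $g_0$-operator norm of $d\pi$ is
$1+\langle H-\nabla f,y\rangle+O(|y|^{1+\alpha})$. By \eqref{geod}, the normal part
of $H-\nabla f$ is $O(\delta^\alpha)$. Thus
\begin{equation}\label{proj}
\big|\log|d\pi|_{g_0}\big|\le C\delta^\alpha z\qquad\text{on }\{z\le2\rho\}.
\end{equation}

\begin{proposition}\label{groove}
For small $\delta$, the metric $g_*=e^{2\eta\bar z}g_0$ satisfies the hypothesis of
Proposition \ref{stable} with $\varphi=\eta\bar z/4$.
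\end{proposition}

\begin{proof}
Let $|\cdot|$ be the norm on $H_1(M';\R)$ whose unit ball is the convex hull of the
$\pm[Y']/L_0(Y')$, where $Y'$ runs through the components of $Y$ in $M'$. It
dominates the stable norm of $g_*$. The $\ga_j$ are critical for $L_0$ and
$f\in C^{1,\alpha}$, so their perturbations are longer by at most
$C\delta^{1+\alpha}$. By Corollary \ref{polytope},
\begin{equation}\label{norms}
|h|\le(1+C\delta^{1+\alpha})\|h\|_0 .
\end{equation}
Write $Q(\ga)=\int_\ga\bar z$, with respect to $g_0$-arclength. The $g_*$-length is
at least $L_0+\eta Q$, so it suffices to prove
\begin{equation}\label{goal}
L_0(\ga)+\tfrac12\eta\,Q(\ga)\ge|\ga|
\end{equation}
for closed curves in $M'$. The left side is the length for a metric $e^{2F}g$ with
$F$ $1$-Lipschitz. By smoothing $F$ and passing to a limit, every nontrivial free
homotopy class contains a minimizer of class $C^{1,1}$ with curvature at most $1$.
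We may assume that $\ga$ is a long iterate of such a curve. If $z<\rho$ along
$\ga$, then \eqref{goal} follows by projecting to $Y$ and using \eqref{proj}.

Otherwise divide $\ga$ into pieces of $g_0$-length between $100/\eta$ and
$200/\eta$. Call a piece \emph{bad} if it contains a point with $z\ge\rho$, and let
$m\ge1$ be the number of bad pieces. We claim that
\begin{equation}\label{barrier}
Q(\ga)\ge c\rho^{3/2}m .
\end{equation}
Let $\ga(0)$ be such a point, with $\ga([0,\lambda\sqrt\rho])$ in the piece (reverse
$\ga$ if necessary). Here $\lambda$ is a small constant. The number of strands of
$Y$ passing within $2\lambda\sqrt\rho$ of $\ga(0)$ is at most some $N_0$ independent
of $\delta$. On this scale, in normal coordinates, $\ga$ and the strands are
straight up to an error $\rho/100$. So the distance from $\ga(t)$ to a strand
differs by at most $\rho/10$ from a function $|A+tB|$, where $|A|\ge0.9\rho$. The
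set of $t\ge0$ with $|A+tB|\le0.3\rho$ lies in an interval of the form
$[t_1,2t_1]$. Any $N_0$ such intervals leave a proportion at least $2^{-N_0}$ of
$[0,\lambda\sqrt\rho]$ uncovered, and there $z\ge\rho/5$. This proves
\eqref{barrier}.

Consider a maximal chain of at least two pieces that are not bad. In its first and
in its last piece choose a point where $z$ is at most its mean value on the piece.
Replace the arc between these points by its projection to $Y$ and two radial
segments. By \eqref{proj}, all these replacements together add at most
$\frac14\eta Q(\ga)$ to $L_0$. Now tighten the projected arcs in $Y$ and remove all
full turns. We get a closed curve $\ga_0$ and a class $h$ with
\[
[\ga]=[\ga_0]+h,\qquad L_0(\ga_0)+|h|\le L_0(\ga)+\tfrac14\eta Q(\ga),\qquad
L_0(\ga_0)\le Cm .
\]
By \eqref{norms}, $|\ga_0|\le L_0(\ga_0)+C\delta^{1.9}m$. Since
$\rho^{3/2}=\delta^{1.8}$, estimate \eqref{barrier} shows that the last term is at
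most $\frac14\eta Q(\ga)$ for small $\delta$. This gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a small $\delta$, and put $U=\{z\le\rho/4\}$ and $U^+=\{z\le\rho/2\}$. By
Propositions \ref{groove} and \ref{stable}, all metrics in a $C^0$-open neighborhood
$\mathcal U$ of $g_*$ are confined to $U$. We construct a Hedlund metric in
$\mathcal U$.

Let $f_1$ be smooth and very close to $f$ in $C^1$, and let $g_1=e^{2f_1}g$. Orient
$Y$, and let $\omega$ be the pullback under $\pi$ of its $g_1$-arclength form. It is
a closed form. The function $u=\log|\omega|_{g_1}$ is smooth, and by \eqref{proj} we
may assume $|u|\le\eta z/4$ on $U^+$. For small $r$ put
\[
v=\xi(z/r)\,u+\psi_r(z),\qquad g_2=e^{2v}g_1 .
\]
Here $\xi$ is a fixed cutoff function with values in $[0,1]$, equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$. The smooth function $\psi_r$ equals
$\eta(\sqrt{z^2+r^2}-r)$ for $z\le\rho/2$, is constant for $z\ge3\rho/2$, satisfies
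$|\psi_r'|\le\eta$, and tends uniformly to $\eta\bar z$ as $r\to0$. For small $r$,
the metric $g_2$ is smooth and lies in $\mathcal U$, and $\|f_1+v\|_{C^1}$ is at
most an absolute constant times $\eta$.

On $U^+$ we have $v-u=\psi_r(z)$ for $z\le r$, and
$v-u\ge(\sqrt2-1-\frac14)\eta z$ for $z\ge r$. So for some $k>0$,
\begin{equation}\label{calib}
|\omega|_{g_2}\le e^{-kz^2}\quad\text{on }U^+,
\end{equation}
while $\omega$ restricts to the $g_2$-arclength form of $Y$. Thus the components of
$Y$ are calibrated by $\omega$, both for $g_2$ and for $e^{-2kz^2}g_2$. They are
therefore closed $g_2$-geodesics, whose index form is at least $c\int|X|^2$ on
compactly supported normal fields $X$ along their universal coverings. They are
hyperbolic. Indeed, a multiplier of modulus one would give a normal Jacobi field
$X$ with $X$ and $X'$ bounded and $\int|X|^2=\infty$, and its cutoffs would have
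bounded index form.

Let $\ga$ be a minimal geodesic of $g_2$ contained in $U^+$. Comparing
$\ga|_{[a,b]}$ with a homotopic curve along $Y$, and using \eqref{calib}, we get
\[
\int_a^b\big(1-e^{-kz(\ga(t))^2}\big)\,dt\le2z(\ga(a))+2z(\ga(b)).
\]
The integral over $\R$ is thus finite. So the right side tends to zero along suitable
sequences $a\to-\infty$, $b\to\infty$, and $\ga$ lies in $Y$. Hence $g_2$ is a
Hedlund metric.

For a metric $C^2$-close to $g_2$, each oriented component of $Y$ continues to a
hyperbolic closed orbit, which is the only complete orbit in a fixed neighborhood in
phase space. Limits of minimal geodesics are minimal, so the minimal geodesics in
$U^+$ stay in these neighborhoods. Thus all smooth metrics in a $C^2$-neighborhood
of $g_2$ are Hedlund metrics in $\mathcal U$.

Now let $g$ and $\eta$ vary. For $M'=M$, Proposition \ref{conseq}(a) gives the last
assertion of the theorem. If $\pi_1(M)$ is virtually nilpotent, choose $M'$ with
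nilpotent fundamental group of the least possible class. Then (1) and (4) follow
from Proposition \ref{conseq}(b), and (3) from Proposition \ref{conseq}(c). By
Poincar\'e's recurrence theorem, every invariant probability measure on $\MM$ is
carried by the $c_i$. Applying this to limits of the uniform measures on long arcs
gives (2).
\end{proof}

We return to the manifolds of \cite[Theorem 5.1]{ammann}. They have the form
$M=\Pi\backslash(G\times\tilde S)$. Here $G$ is a simply connected nilpotent Lie
group with a lattice $\Ga$, a finite group $F$ acts freely on the simply connected
closed $4$-manifold $\tilde S$, and $\Pi$ has finite index in $\Ga\times F$. Every
finitely generated nilpotent group occurs as $\Pi$.

\begin{corollary}\label{symm}
Among the metrics on $M$ for which $[G,G]$ acts isometrically on $G\times\tilde S$,
a relatively $C^2$-open and $C^1$-dense set has the following property. There are
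finitely many minimal geodesics $\tilde c_i$ in $G\times\tilde S$ such that every
minimal geodesic of $M$ is either the projection of a $[G,G]$-translate of some
$\tilde c_i$, or exponentially asymptotic in each sense to such a projection.
\end{corollary}

\begin{proof}
The image of $\Pi$ in $(G/[G,G])\times F$ is discrete and virtually abelian. It acts
freely on $(G/[G,G])\times\tilde S$, with a closed quotient $\bar M$. A metric as in
the corollary induces a metric on $\bar M$ for which the projection is a Riemannian
submersion. This assignment is $C^2$-continuous, and conformal factors on $\bar M$
lift to $M$. Apply Theorem \ref{main}(1),(3) to $\bar M$. By
\cite[Theorem 2.1]{ammann}, the minimal geodesics of $G\times\tilde S$ are exactly
the horizontal lifts of those of $(G/[G,G])\times\tilde S$. By
\cite[Proposition 2.4]{ammann}, two such lifts with exponentially asymptotic
projections become exponentially asymptotic after one of them is translated by an
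element of $[G,G]$.
\end{proof}

\section{Metrics with many directions}

We finally show that the topology in Theorem \ref{main} cannot be improved to
$C^2$. We use the familiar principle that minimizers in a normally hyperbolic
cylinder behave as in two degrees of freedom; compare \cite{bkz}.

\begin{theorem}\label{sharp}
Let $n=\dim M\ge3$ and $b_1(M)\ge2$. For a nonempty $C^2$-open set of metrics on
$M$, the unit ball of the stable norm is not a polytope, and there are recurrent
minimal geodesics in uncountably many homological directions.
\end{theorem}

\begin{proof}
Let $\Sigma$ be $T^2$ minus a closed disc, with a complete hyperbolic metric of
infinite area. Give $N=\Sigma\times\R^{n-2}$, with coordinates $(x,y)$, the metric
$(1+\lambda^2|y|^2)g_\Sigma+|dy|^2$. The constant $\lambda$ depends only on $\Sigma$
and is fixed below. Let $\omega$ be a compactly supported closed $\R^2$-valued form
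on $\Sigma$ that induces $H_1(\Sigma;\R)=H_1(T^2;\R)\cong\R^2$. Its pullback to $N$
satisfies $|\omega|\to0$ at infinity.

Exhaust $N$ by compact thickenings $N_D$ of a figure eight. As $n\ge3$, each $N_D$
embeds in $M$ around two orientation preserving loops that are independent in
$H_1(M;\R)$. Then $\omega$ extends to a closed form on $M$. Given $\ep_0>0$, we find
$D_0$, and for each $D>D_0$ an extension $g_D$ of the metric of $N_D$ to $M$, such
that $|\omega|<\ep_0$ outside $N_{D_0}$. Let $g$ be $C^2$-close to $g_D$, and let
$B\subset\R^2$ be the image of its stable unit ball under $\omega$. It contains a
neighborhood of $0$ that does not depend on $\ep_0$ or $D$.

We recall a standard argument \cite{bangert,mather}. Let $\ell$ be a linear form with
$\max_B\ell=1$. The action $A(\ga)=L(\ga)-\int_\ga\ell\circ\omega$ is nonnegative on
closed curves. So the infimum $u(q)$ of $A$ over the curves from a base point to $q$
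is finite, and $A(\ga)\ge u(q)-u(p)$ for all curves from $p$ to $q$. Call a curve
\emph{calibrated} if equality holds on all its arcs. Let $h$ be an extreme point of
$B$ with $\ell(h)=1$. Limits of closed geodesics give an invariant probability
measure on $SM$ for which $\omega$ has mean $h$. The mean for any invariant
probability measure lies in $B$, so we may take the measure ergodic. The mean of
$A$ is zero. Hence almost every orbit is calibrated, in particular minimal. It is
also recurrent, and the averages of $\omega$ along it tend to $h$ in both senses. It
remains to show that $B$ is strictly convex.

The forms $\ell$ are uniformly bounded. Fix $\ep_0$ such that $A\ge L/2$ outside
$N_{D_0}$. Calibrated arcs minimize $A$ among all curves with the same endpoints. So
a calibrated geodesic cannot stay outside $N_{D_0}$ on a half line, and its
excursions from $N_{D_0}$ have length bounded independently of $D$. Fix $D$ so large
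that all calibrated geodesics stay well inside $N_D$. The geodesics of $N$ satisfy
$y''=\lambda^2|\dot x|^2y$, so $|y|^2$ is convex and the bounded ones have $y=0$. By
compactness, $|y|+|y'|\to0$ uniformly on calibrated geodesics as $g\to g_D$.

Suppose that $B\cap\{\ell=1\}$ is a segment with endpoints $h_1\ne h_2$, and let
$c_j=(x_j,y_j)$ be corresponding geodesics. The lifts of $x_1,x_2$ from $T^2$ to
$\R^2$ have independent asymptotic directions, so they cross. We may assume
$x_1(0)=x_2(0)$. Let $E$ be the distance of $\dot x_1$ and $\dot x_2$ in $T\Sigma$,
let $\Delta=y_1-y_2$, and let $F=|\Delta|+|\Delta'|$. The geodesic equations give
\[
|E'|\le\mu E+\ep F,\qquad|\Delta''-\lambda^2\Delta|\le\ep(E+F),
\]
where $\mu$ depends only on $\Sigma$, and $\ep\to0$ as $g\to g_D$ in $C^2$. Take
$\lambda=3\mu$, and put $\hat E=\sup_te^{-2\mu|t|}E(t)$ and
$\hat F=\sup_te^{-2\mu|t|}F(t)$. Gronwall's inequality gives
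$\hat E\le E(0)+C\ep\hat F$. The bounded function $\Delta$ is the convolution of
$\Delta''-\lambda^2\Delta$ with $-e^{-\lambda|t|}/2\lambda$, so
$\hat F\le C\ep(\hat E+\hat F)$. For small $\ep$ it follows that
\begin{equation}\label{cone}
F(0)\le C\ep E(0).
\end{equation}

On the other hand, Mather's graph estimate \cite{mather} gives $E(0)\le CF(0)$. We
recall the proof, to see that $C$ is uniform near $g_D$. Let $r>0$ be small and
fixed, and let $d_0=d(c_1(0),c_2(0))\le CF(0)$. Since both geodesics are calibrated,
\[
d(c_1(-r),c_2(r))+d(c_2(-r),c_1(r))\ge4r .
\]
The two broken geodesics joining these pairs of points through $c_1(0)$ have total
length at most $4r+Cd_0^2$. Cutting a corner of angle $\theta$ gains $c\theta^2$. So
their corners have angles at most $Cd_0$, and $E(0)\le Cd_0$. Only bounds on the
curvature and the injectivity radius enter here.

Together with \eqref{cone} this gives $E(0)=F(0)=0$. Then $c_1=c_2$, which
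contradicts $h_1\ne h_2$.
\end{proof}

\begin{openproblem}
Does the density in Theorem \ref{main} hold in the $C^{r}$ topology for $1<r<2$?
Does assertion {\rm(3)} hold in every nilpotency class?
\end{openproblem}

\end{document}
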